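\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zb}{\bm Z}
\newcommand{\Lb}{\bm L}
\newcommand{\Rb}{\bm R}
\newcommand{\Xb}{\bm X}
\newcommand{\Ab}{\bm A}
\newcommand{\Lab}{\bm\Lambda}
\newcommand{\etab}{\bm\eta}
\newcommand{\gab}{\bm\gamma}
\newcommand{\mub}{\bm\mu}
\newcommand{\nub}{\bm\nu}
\newcommand{\pib}{\bm\pi}
\newcommand{\lab}{\bm\lambda}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sig}{sig}

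\title{Percolation on triangulations:\\ a short path to Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardi, Holden and Sun proved that a uniform site-percolated triangulation of the disk can be drawn so that its vertex measure, percolation cycles, exploration tree, space-filling exploration and pivotal measure converge jointly to their counterparts for $\SLE_6$ on $\sqrt{8/3}$-Liouville quantum gravity. We give a short proof of this theorem, including the parametrizations of the curves and the pivotal measure at every threshold. The encoding by Kreweras walks is derived from the peeling recursion. One H\"older estimate, a consequence of subadditivity, then controls the exploration towards all targets at once. This reduces the theorem to renewal theory at fixed times and to planar topology.
\end{abstract}

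\section{Introduction}
This paper concerns critical site-percolation on a large uniform triangulation, and its continuum description by Schramm-Loewner evolution (SLE) on Liouville quantum gravity (LQG). Bernardi, Holden and Sun proved that five observables of the discrete model converge jointly to their continuum counterparts \cite[Theorem~1.1]{BHS}. We give a shorter proof of that theorem. We use their definitions, but none of their results. Apart from classical facts on random walks, Brownian motion and stable processes, the inputs are the enumeration of loopless triangulations and the continuum mating-of-trees theory quoted in Section~\ref{sec:cont}.

The two models are described in Sections~\ref{sec:i1} and~\ref{sec:i2}, the theorem is stated in Section~\ref{sec:i3}, and Section~\ref{sec:i4} explains where the proof saves work.

\subsection{Site-percolated triangulations}\label{sec:i1}
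Fix $\theta>0$ and integers $h=h_n\sim\theta\sqrt n$. Let $M_n$ be a uniform rooted loopless triangulation (multiple edges are allowed) with $n$ inner vertices and a simple boundary of length $h+2$. It has $N=3n+2h+1$ edges. Color the inner vertices black or white by independent fair coins. The origin of the root-edge is white and the other outer vertices are black; the opposite convention is symmetric.

Joining the midpoints of the two bicolor sides of each bicolor triangle gives the \emph{interfaces}, which we orient with white on the left. One of them is the \emph{percolation path}, and the others are the \emph{percolation cycles}. The \emph{area} of a cycle is the number of vertices inside it. Let $\Gamma$ be the set of cycles, and $\Gamma_v$ the set of cycles after the color of $v$ is flipped. The vertex $v$ is \emph{$\eps n$-pivotal} if $\Gamma\triangle\Gamma_v$ contains three cycles of area at least $\eps n$.

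The \emph{exploration tree} is the depth-first search tree of the dual map which starts through the root-edge and turns left at black vertices and right at white ones. The \emph{space-filling exploration} lists all the edges by following this search and treating each region as soon as it is cut off. Both are constructed in Section~\ref{sec:tree}.

\subsection{$\SLE_6$ on a quantum disk}\label{sec:i2}
Let $(\D,\bm h)$ be a $\sqrt{8/3}$-LQG disk of area $1$ and boundary length $\theta$, with area measure $\mub$. Let $\etab:[0,1]\to\overline\D$ be an independent counterclockwise space-filling $\SLE_6$ from $1$ to $1$, parametrized by $\mub$-area. The curve $\etab$ determines a branching $\SLE_6$ and a conformal loop ensemble $\CLE_6$. The field gives the branches and loops their \emph{quantum natural parametrization}. It also defines a measure $\nub^\eps$ on the pivotal points of the $\CLE_6$ of significance at least $\eps$. Section~\ref{sec:cont} gives the definitions.

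\subsection{The scaling limit}\label{sec:i3}
\begin{theorem}[Bernardi, Holden, Sun]\label{thm:intro}
There are embeddings $\phi_n:V(M_n)\to\overline\D$ under which the following converge jointly in law.
\begin{compactitem}
\item The vertex counting measure, with mass $n^{-1}$ per vertex, converges to $\mub$.
\item The percolation cycles, listed by decreasing area and run at $n^{3/4}$ edges per unit time, converge as parametrized curves to the $\CLE_6$ loops.
\item The finite marginals of the exploration tree, run at the same speed, converge to those of the branching $\SLE_6$.
\item The space-filling exploration converges uniformly to $\etab$.
\item For each $\eps>0$, the counting measure on $\eps n$-pivotal vertices, with mass $n^{-1/4}$ per vertex, converges to $\nub^\eps$.
\end{compactitem}
\end{theorem}
The precise statement is Theorem~\ref{thm:main}. The memoir \cite{BHS} also treats the sphere, the whole plane and some further observables, which we do not discuss.

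To our knowledge, the only earlier proof is the one in \cite{BHS}; the stronger results of \cite{GHS,HS} build on it. The bijection with Kreweras walks is due to Bernardi \cite{Ber} and, for percolation, to \cite{BHS}. It is observed in \cite[Section~3.2]{BHS} that the bijection is a recursive form of the peeling process of \cite{Ang}. Gross, Kammerer and Klausen \cite{GKK} develop this observation, starting from the results of \cite{BHS}. We go in the other direction and take peeling as the definition. Cone times of the limiting Brownian motion are studied in \cite{DMS,DPW}, and their convergence for FK-decorated maps in \cite{GMS}.

Several ideas below are borrowed. From \cite{BHS} we keep the embedding, the envelope intervals, the detection of pivotal points by running minima, and the identification of a limiting set through an inclusion and an equality in law. Our two stacks are in the spirit of \cite{SheB}, and the tracing of a loop by two successive explorations goes back to \cite{CN}. Subadditivity is used for the height process of a random tree in \cite{DL}. Lemma~\ref{lem:compare} splits a walk as in \cite{DW}, and plays the role of the transfer principle of \cite{LSW}.

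\subsection{Strategy of the proof}\label{sec:i4}
Sections~\ref{sec:bij} and~\ref{sec:dict} are discrete, Section~\ref{sec:cont} is in the continuum, and Sections~\ref{sec:conv} and~\ref{sec:proofs} prove the convergence. Table~\ref{tab} lists the correspondences. There are three simplifications.

First, triangulations and walks obey the same recursion, and the tree of this recursion is the exploration tree. This replaces the spine-looptrees decomposition, the bijection between colorings and search trees, and the tree of clusters \cite[Sections~2--6]{BHS}.

Second, the number of edges on a branch and the number of running minima along it are subadditive functions of the time interval. Chaining bounds them uniformly over all intervals (Proposition~\ref{prop:holder}). The random times at which cycles close, a main difficulty in \cite[Section~9]{BHS}, then need no separate analysis. We use no infinite maps and no algebraic generating functions.

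Third, one winding number argument gives the area inside every discrete cycle, before or after a flip (Lemma~\ref{lem:area}). It lets us treat the four types of pivotal points together, without input from percolation on the triangular lattice.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Triangulation & Walk & Continuum\\ \hline
bubble & prime subword & cone interval\\
branch of the exploration tree & ancestors of a time & ancestor-free set $\Ab(u)$\\
percolation cycle & segment of an ancestral line & envelope interval\\
candidate pivotal vertex & ladder time & ladder set $\Lab^X(p,q)$\\ \hline
\end{tabular}
\caption{The dictionary used in the proof.}\label{tab}
\end{table}

\section{A bijection between percolated triangulations and Kreweras walks}\label{sec:bij}
Inequalities between points of $\mathbb R^2$ hold coordinatewise, and $<$ is strict in both coordinates. Walks are written $Z=(L,R)$, and $X$ stands for either of $L,R$.

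\subsection{Disks and peeling}
A \emph{disk} is a loopless triangulation with a simple boundary, colored inner vertices, and two distinct marked outer edges, the \emph{entrance} and the \emph{exit}. These two edges cut the boundary into a \emph{left side} $x^1,\dots,x^l$ and a \emph{right side} $y^1,\dots,y^r$, both listed from the entrance. The pair $(l,r)$ is the \emph{type}. A single edge counts as a disk of type $(1,1)$, and is its own entrance and exit.

We assign to each disk $D$ a word $W(D)$ in the letters $a,b,c$. A single edge has word $c$. Otherwise we \emph{peel} $D$: we remove the entrance and the triangle on it. Let $v$ be the third vertex of that triangle.
\begin{compactitem}
\item If $v$ is inner and white, a disk $D'$ of type $(l+1,r)$ remains, with entrance $vy^1$. Set $W(D)=aW(D')$.
\item If $v$ is inner and black, a disk $D'$ of type $(l,r+1)$ remains, with entrance $x^1v$. Set $W(D)=bW(D')$.
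\item If $v=x^{m+1}$, two disks remain. The \emph{left bubble} $B$ has left side $x^1,\dots,x^m$ and right side $v$, so it has type $(m,1)$. The other disk $D'$ has entrance $vy^1$ and type $(l-m,r)$. Set $W(D)=bW(B)W(D')$.
\item If $v=y^{m+1}$, we get symmetrically a \emph{right bubble} $B$ of type $(1,m)$ and a disk $D'$ of type $(l,r-m)$. Set $W(D)=aW(B)W(D')$.
\end{compactitem}
In all cases $D'$ keeps the exit of $D$ and is called the \emph{main child}. In the last two cases $v$ is called the \emph{pivot}.

\subsection{Prime words}
Read a word as a walk with steps $a=(1,0)$, $b=(0,1)$, $c=(-1,-1)$. A time $j>k$ is a \emph{cut time from $k$} if $Z_j<Z_i$ for all $i\in[k,j)$. In that case the later cut times from $k$ are exactly the cut times from $j$. Let $d(k)$ be the first cut time from $k$. A word is \emph{prime} if its length is $d(0)$, and its \emph{type} is then $Z_0-Z_{d(0)}$.

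\begin{prop}\label{prop:bij}
$W$ is a bijection from disks of type $(l,r)$ to prime words of type $(l,r)$.
\end{prop}
\begin{proof}
Peeling is reversible: disks of the stated types can always be glued to a triangle, and the result is loopless with a simple boundary. By induction it suffices to show that prime words decompose uniquely in the same way.

The only prime word starting with $c$ is $c$. The cut times of a word $bw'$ are the cut times of $w'$ at which the second coordinate of $w'$ has dropped by at least $2$. Successive cut times lower both coordinates, so only the first cut time of $w'$ can fail this condition. Hence $bw'$ is prime of type $(l,r)$ exactly when $w'$ is prime of type $(l,r+1)$, or is the product of two primes of types $(m,1)$ and $(l-m,r)$. Words starting with $a$ are symmetric.
\end{proof}

\section{Discrete dictionary: exploration tree, cycles and pivotal points}\label{sec:dict}
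\subsection{The exploration tree}\label{sec:tree}
View $M_n$ as a disk of type $(1,h+1)$ entered through the root-edge. Let $w_0\cdots w_{N-1}$ be its word, and $Z$ the associated walk from $Z_0=(1,h+1)$ to $Z_N=(0,0)$. List the disks of the recursion as $D_0,\dots,D_{N-1}$ in depth-first order, each bubble before the main child. Let $e_k$ be the entrance of $D_k$, with left endpoint $x_k$ and right endpoint $y_k$. Each edge occurs once in $e_0,\dots,e_{N-1}$, and this list is the space-filling exploration.

The word of $D_k$ is the prime word $w_k\cdots w_{d(k)-1}$. So $D_k$ has type $Z_k-Z_{d(k)}$, and $D_j$ descends from $D_k$ if and only if
\[
k\le j<d(k).
\]
We then write $k\preceq j$ and call $k$ an \emph{ancestor} of $j$. This relation depends only on $w_k\cdots w_{j-1}$. The times strictly between two consecutive ancestors $k\prec k'$ of $j$, if there are any, are the times of a bubble ending at $k'$. In particular
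\begin{equation}\label{eq:gap}
Z_i>Z_{k'}\quad\text{for } k<i<k'.
\end{equation}
Conversely, a bubble $D_k$ with $d(k)\le j$ contains no ancestor of $j$. The \emph{branch} to $e_j$ crosses the edges $e_k$, $k\preceq j$, in increasing order.

\begin{remark}
These are the objects of \cite{BHS}. At a new vertex the branches turn left if it is black and right if it is white. At a pivot the two remaining regions share no edge, so a depth-first search enters both, whichever way it turns first. Thus the duals of the $e_k$ with $w_k\ne c$ form the exploration tree. The order of the edges is the one described recursively in \cite[Section~3.2]{BHS}, and our word is theirs followed by a final $c$.
\end{remark}

\subsection{Vertices}
At time $k$, the disks waiting to be explored are $D_k,D_{d(k)},D_{d(d(k))},\dots$. Concatenating their left sides gives a \emph{left stack} of height $L_k$ with top $x_k$. The \emph{right stack} has height $R_k$ and top $y_k$. A letter $a$ or $b$ pushes the third vertex of the peeled triangle on the left or right stack, respectively. A letter $c$ pops both stacks.

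An entry pushed for a pivot is a \emph{copy}, and the other entries are \emph{originals}. Each vertex has one original, which is on the left if the vertex is white and on the right if it is black. A bubble consists of a new copy and of entries which were not last on their side in the parent. By induction, $D_k$ contains no copy if $k\preceq N-1$. Otherwise it contains exactly one, which is last on its side.

Let $k(v)$ be the index of the letter which pops the original of $v$.

\begin{lemma}\label{lem:vertex}
\begin{compactenum}[(i)]
\item Each letter $c$ is $w_{k(v)}$ for exactly one $v$, except the last letter, which serves two vertices.
\item Let $v$ be an endpoint of $e_k$. There are times $k=k_0<\dots<k_p\le k(v)$ with the following properties. For $1\le m\le p$, the time $k_m$ is a cut time from $k$, and one coordinate of $Z_{k_{m-1}}-Z_{k_m}$ equals $1$. For some $X$, we have $X_{k_p}=X_{k(v)}=\min_{[k_p,k(v)]}X$.
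\end{compactenum}
\end{lemma}
\begin{proof}
Part (i) follows from the count of copies above. For (ii), consider the top entry of $v$ at time $k_m$. If it is the original, stop. Otherwise it is the copy made for a bubble with pivot $v$, and this bubble contains $e_k$. Let $k_{m+1}$ be the end of that bubble. The copy has then just been popped, and the entry of $v$ in the parent of the bubble is on top of its stack. Repeat.
\end{proof}

\subsection{Percolation cycles}
\begin{lemma}\label{lem:cycle}
\begin{compactenum}[(i)]
\item If both sides of $D_k$ have at least two vertices, then $e_k$ is bicolor. The percolation path is the branch to $e_{N-1}$.
\item Each cycle has a \emph{span} $(i,j]$: it crosses exactly the edges $e_k$ with $i\prec k\preceq j$, in increasing order, and closes up in its \emph{base triangle}, the one peeled at time $i$. For some $X$,
\begin{equation}\label{eq:span}
X_j-1=X_i=X_{d(i)}+1 .
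\end{equation}
Exactly one of these disks $D_k$ is a bubble.
\item If distinct cycles with spans $(i,j]$ and $(i',j']$ cross $e_k$ and $e_{k'}$ respectively, and $k<k'$, then $k\le i'$ or $j<k'$.
\end{compactenum}
\end{lemma}
\begin{proof}
Call an entry \emph{false} if it is black and on the left, or white and on the right. Only a copy can be false. An interface which enters a disk with white on its left continues into the main child, unless the pivot is false, in which case it enters the bubble. This gives (i).

For (ii), let $i$ be the first time at which a triangle of the cycle is peeled. The cycle crosses the two sides of this triangle other than $e_i$. So $e_i$ is unicolor and has a false endpoint $o$, say on the left. Then $o$ is the whole left side of $D_i$, which gives $L_i=L_{d(i)}+1$, and the whole boundary of $D_i$ is black. The third vertex $v$ is therefore white and inner, and $D_{i+1}$ has left side $v,o$.

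The cycle crosses $e_{i+1}$ and follows main children until $o$ is the pivot. This must happen, because a line of main children ends with a single edge. The cycle then enters a bubble with no false entry, whose exit is the side $vo$ of the base triangle. It follows main children up to this exit $e_j$, where it closes. At that time $v$ is on top of the left stack, so $L_j=L_i+1$.

For (iii), suppose $i'<k<k'\le j$. Then $k\preceq j$ gives $k\preceq k'\preceq j'$, so both cycles cross $e_k$, which is impossible.
\end{proof}

\subsection{Ladder times and pivotal points}
For $i\le j$ put
\[
A(i,j)=\{k\in(i,j]:k\preceq j\},\qquad
\Lambda^X(i,j)=\{k\in A(i,j):X_k<X_m\text{ for all }m\in[i,k)\}.
\]
A \emph{ladder time} $k\in\Lambda^L(i,j)$ \emph{represents} the vertex $x_k$, and $k\in\Lambda^R(i,j)$ represents $y_k$. Directly from the definitions, for $i\le m\le j$,
\begin{equation}\label{eq:sub}
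A(i,j)\subset A(i,m)\cup A(m,j),\qquad \Lambda^X(i,j)\subset\Lambda^X(i,m)\cup\Lambda^X(m,j).
\end{equation}

\begin{lemma}\label{lem:ladder}
\begin{compactenum}[(i)]
\item Distinct elements of $\Lambda^X(i,j)$ represent distinct vertices.
\item Let a cycle have span $(i,j]$, and let $m\in(i,j]$. Consider the vertices which lie both on an edge $e_k$ with $k\le m$ and on an edge $e_{k'}$ with $k'\ge m$ crossed by the cycle. All but at most three of them are represented in $\Lambda^L(m,j)$ or $\Lambda^R(m,j)$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) If $k<k'$ are in $\Lambda^X(i,j)$, the top entry at time $k'$ was already in $D_k$, strictly below the top. The boundary of $D_k$ is simple.

(ii) Let $m^+$ be the first ancestor of $j$ with $m^+\ge m$. Discard the endpoints of $e_{m^+}$ and the pivot of the one bubble entered by the cycle. Let $v$ be any other vertex as in the statement, and let $k''$ be the first ancestor of $k'$ after $m^+$ with $v\in e_{k''}$. Since $v$ has been seen before, it is the pivot at the parent of $k''$. So $D_{k''}$ is the main child. Say $v=x_{k''}$. This entry belongs to every disk on the line from $m^+$ to the parent of $k''$, and is not on top in any of them. Hence $L>L_{k''}$ at these times, and by \eqref{eq:gap} on all of $[m,k'')$.
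\end{proof}

\section{The mating-of-trees description of the limit}\label{sec:cont}
The quoted results are labeled (M1)--(M4). A \emph{gap} of a compact set of reals is the closure of a bounded component of its complement. The local time of an $\alpha$-stable regenerative set is, up to a constant, the limit as $\delta\to0$ of $\delta^\alpha$ times the counting measure of its gaps longer than $\delta$ \cite{Bert}. In particular, it is a local function of the set.

\subsection{The Brownian excursion}
Let $\Zb=(\Lb,\Rb)$ record the quantum lengths of the left and right boundaries of $\etab([t,1])$. We choose the unit of length so that the underlying planar Brownian motion has variances $2$ and covariance $1$ per unit time; another choice only rescales $\theta$. An \emph{$X$-chord} is an interval $[s,t]$, $s<t$, with $\Xb_s=\Xb_t=\min_{[s,t]}\Xb$. The mating-of-trees theorem for the disk (\cite{DMS}, \cite[Theorem~2.1 and Section~3]{MS}, \cite[Theorem~1.1]{AG}) gives the following.
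\begin{compactitem}
\item[(M1)] $\Zb$ is a Brownian excursion of duration $1$ in the quadrant from $(0,\theta)$ to $(0,0)$. That is, it is the limit in law of Brownian bridges conditioned to stay in the open quadrant, as their endpoints and durations tend to these values. It is in the open quadrant during $(0,1)$. Given its values outside $(s,t)$, where $0<s<t<1$, it is such a conditioned bridge on $[s,t]$.
\item[(M2)] For $s\ne t$, we have $\etab(s)=\etab(t)$ if and only if $s$ and $t$ are joined by a finite chain of chords. The images of the first hitting times of the levels in $[0,\theta]$ by $\Rb$ trace $\partial\D$ once.
\end{compactitem}
We call the unconditioned two-sided Brownian motion \emph{free}. By (M1), the increments of $\Zb$ on a compact subinterval of $(0,1)$ are absolutely continuous with respect to free ones. So local almost sure properties and local constructions pass from the free process to $\Zb$. For example, almost every $t$ is the only preimage of $\etab(t)$.

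\subsection{Cone intervals and branching $\SLE_6$}
A \emph{cone interval} is a chord $[s,t]$ with $\Zb>\Zb_t$ on $(s,t)$. For any continuous path, two distinct cone intervals either have disjoint interiors, or one lies in the interior of the other. This is immediate by comparing the values at the four endpoints.

\begin{lemma}\label{lem:strict}
Almost surely, whenever $s<t$ and $\Zb\ge\Zb_t$ on $[s,t]$, we have $\Zb>\Zb_t$ on $(s,t)$. Hence $[s,t]$ is contained in a unique cone interval ending at $t$.
\end{lemma}
\begin{proof}
For $t=1$ use (M1). Otherwise we may consider the free process. Suppose $\Lb_r=\Lb_t$ with $s<r<t$. Local minima of $\Lb$ have distinct values. So there are rationals $p<r<q$ such that $t$ is the first time after $q$ at which $\Lb$ hits $\min_{[p,q]}\Lb$. Seen backwards from such a time, $\Lb-\Lb_t$ starts as a three-dimensional Bessel process, while $\Rb-\Lb/2$ is an independent Brownian motion. By scaling and the zero-one law, $\Rb$ takes values below $\Rb_t$ immediately before $t$. This is a contradiction.
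\end{proof}

For $u\le1$, let $\Ab(u)$ be $[0,u]$ minus the interiors of the cone intervals which end before $u$. This is the set of \emph{ancestor-free times} of \cite{DMS}. Its gaps are cone intervals, and
\begin{equation}\label{eq:initial}
\Ab(u)\cap[0,t]=\Ab(q)\cap[0,t]\qquad\text{if } t\in\Ab(u)\text{ and }t<q<u.
\end{equation}
We use the following from \cite[Sections~1.4 and~10.2]{DMS}; see also \cite{DPW}.
\begin{compactitem}
\item[(M3)] For the free process and fixed $q$, the set $q-\Ab(q)$ is a $\frac34$-stable regenerative set. Parametrized by its local time $\lab^q$, the restrictions of $\Lb$ and $\Rb$ to $\Ab(q)$ are independent $\frac32$-stable processes with negative jumps, and each gap is a jump of exactly one of them. The times $t\ge q$ with $\Zb\ge\Zb_t$ on $[q,t]$ form a $\frac14$-stable regenerative set.
\item[(M4)] The branch of the branching $\SLE_6$ towards $\etab(q)$ is $\etab$ restricted to $\Ab(q)$, and $\lab^q$ is its quantum natural time. For $t\in\Ab(q)$, let $u$ be the first time after $q$ with $\Zb\ge\Zb_u$ on $[t,u]$. When the branch is at $\etab(t)$, the unexplored component of the target is filled during $[t,u]$, and the force point is $\etab(u)$. The two boundary arcs from the tip to the force point have lengths $\Zb_t-\Zb_u$.
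\end{compactitem}
By \eqref{eq:initial}, the measures $\lab^q$ for rational $q<u$ define an atomless measure $\lab^u$ on $\Ab(u)$, for every $u$. The branch $\widehat\etab^u$ is the curve given by $\widehat\etab^u(\lab^u[0,t])=\etab(t)$, $t\in\Ab(u)$. It is well defined because $\etab$ takes the same value at the two ends of a gap. The finiteness of $\lab^u$ will follow from \eqref{eq:holder}.

\subsection{Envelope intervals and $\CLE_6$}\label{sec:cle}
For a cone interval $I=[s,u]$, put $T(I)=\Ab(u)\cap I$. We call $I$ an \emph{envelope interval} if $T(I)$ meets $(s,u)$, that is, if smaller cone intervals do not exhaust $I$. Its \emph{loop} $\gab_I$ is the part of $\widehat\etab^u$ corresponding to $T(I)$.

This is the definition of the $\CLE_6$ used in \cite{BHS}. By (M4) it is also Sheffield's construction \cite[Section~4]{SheC}. There one takes a maximal stretch of a branch during which the tip is away from the force point, and which ends with the tip on the other side of that point. One then continues by the branch towards the force point. On such a stretch the time $u$ of (M4) is constant, and the stretch starts at the left end of the cone interval $I$ ending at $u$. So the resulting loop is $\gab_I$. Each envelope interval arises in this way, by taking $q$ in a gap of $T(I)$ which is a chord for the other coordinate than $I$. The tip meets the force point at arbitrarily small times, so $[0,1]$ is not an envelope interval.

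Two distinct envelope intervals $I,I'$ cannot have times $t\in T(I)$ and $t'\in T(I')$ which are both interior to both intervals: the interval which ends first would remove the time of the other. Consequently a time is an interior time of $T(I)$ for at most one $I$. Also, only finitely many $T(I)$ contain a time at distance at least $\delta$ from the ends of $I$. So the envelope intervals of any continuous path are countable, and only finitely many loops exceed any given positive diameter.

The \emph{area} of a closed curve is the $\mub$-mass of the set of points around which it winds. The loops themselves have zero mass, since each $\Ab(u)$ is Lebesgue-null.

\subsection{The pivotal measure}\label{sec:piv}
Suppose that $z$ is visited twice by the loops, either twice by one loop or once by each of two. Cutting at these visits gives two closed curves $\alpha,\beta$ based at $z$. Flipping $z$ exchanges the pair $\alpha,\beta$ with their concatenation $\alpha\beta$. The \emph{significance} of the pivotal point $z$ is
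\[
\sig(z)=\min\{\area(\alpha),\area(\beta),\area(\alpha\beta)\}.
\]
We set $\sig(z)=0$ if $z$ is visited at most once.

Let $\Lab^X(s,q)=\{t\in\Ab(q)\cap(s,q]:\Xb_t=\min_{[s,t]}\Xb\}$. For rational $q$ and $x>0$, let $s_x\in\Ab(q)$ satisfy $\lab^q[s_x,q]=x$. By (M3), $\Lab^X(s_x,q)$ is the set of running infimum times of a stable process. The corresponding values of $\Xb_{s_x}-\Xb$ form an initial segment of a $\frac12$-stable regenerative set \cite[Chapter~VIII]{Bert}. The local time of this set of values, carried back to $\Lab^X(s_x,q)$, is the local time at the infimum.

These measures agree on overlaps, by locality. They glue to a $\sigma$-finite measure $\pib^X$ on $[0,1]$. With $\pib=\pib^L+\pib^R$, the \emph{pivotal measure} is
\[
\nub^\eps=(\etab_*\pib)|_{\{\sig\ge\eps\}}.
\]
In \cite{BHS} the same local times are taken along each loop, which by \eqref{eq:initial} gives the same measure. As there, the constants in $\lab^q$ and $\pib^X$ are chosen to match the discrete model (Proposition~\ref{prop:fixed}).

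\begin{lemma}\label{lem:typical}
Almost surely, $\pib^X$-almost every $t$ is \emph{typical} in the following sense. The preimages of $z=\etab(t)$ are irrational and are not ends of cone intervals, and one of two cases holds.
\begin{compactenum}[(a)]
\item $\etab^{-1}(z)=\{t\}$.
\item $\etab^{-1}(z)=\{t_-,t\}$, where $[t_-,t]$ is an $X$-chord, and $z\notin\partial\D$. The process $\Xb$ goes below $\Xb_t$ immediately before $t_-$ and immediately after $t$. At each of $t_-$ and $t$, the other coordinate takes smaller values immediately on both sides.
\end{compactenum}
\end{lemma}
\begin{proof}
Consider the free process and $t\in\Lab^X(s_x,q)$, and let $t_-=\sup\{s<t:\Xb_s<\Xb_t\}$. The image of $\pib^X$ under $\Xb$ has no atoms. So we may assume that $\Xb_t$ is not the value of $\Xb$ at a local minimum, at a rational time, or at an end of a gap of $\Ab(q)$. This gives the claims about $\Xb$.

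The time $t_-$ is in $\Ab(q)$, since otherwise $\Xb$ would be below $\Xb_t$ at the end of the gap containing $t_-$. In the parametrization by $\lab^q$, both the measure and the map $t\mapsto t_-$ are functions of the stable process attached to $\Xb$. The other stable process is independent of it, and at any fixed time takes smaller values immediately on both sides. Fubini's theorem gives the claim about the other coordinate. So $[t_-,t]$ is the only chord with an end at $t_-$ or $t$, and it is not a cone interval.

For the excursion, this and (M2) give (b) when $\Xb_t>\min_{[0,t]}\Xb$. Otherwise $t$ is a first hitting time of $\Rb$, no chord has an end at $t$, and (a) holds.
\end{proof}

The last lemma of this section will exclude ties between areas. For a compact set $T$, let $G^X(T)$ be the total length of its gaps which are $X$-chords.

\begin{lemma}\label{lem:ties}
Fix $\eps>0$. Almost surely the following hold.
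\begin{compactenum}[(i)]
\item For $\pib$-almost every $t$ in case (b), $\eps$ is not a finite integer combination of the numbers $G^X(\Ab(t)\cap[t_-,t])$ and $G^X(T(I))$, where $X\in\{L,R\}$ and $I$ ranges over the envelope intervals.
\item If $I\ne I'$ are envelope intervals, no positive value $G^X(T(I))$ equals a value $G^{X'}(T(I'))$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) The statement is local, so consider the free process. By scaling, the probability of failure does not depend on $\eps$. For a given path only countably many $\eps$ fail, as $\pib$ is $\sigma$-finite. By Fubini's theorem the probability is zero. In the same way, almost surely no $G^X(T(I))$ equals a given positive number.

(ii) Say $I'$ ends first, at time $u'$. Take a rational $r\in I'$ before some interior time of $T(I')$. In the set of $t$ with $\Zb\ge\Zb_t$ on $[r,t]$, the point $u'$ is isolated from the left. By (M3) it is therefore approached from the right. So there is a larger cone interval $J\supset I'$ which ends before $I$ does. Choose rationals with $I'\subset(p,q)$ and $[p,q]$ interior to $J$.

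Replace $\Zb$ on $[p,q]$ by a linear function. Then $J$ remains a cone interval, and the cone intervals not contained in $J$ are unchanged. Hence $G^X(T(I))$ belongs to a countable set determined by $\Zb$ outside $(p,q)$. Given this outside part, (M1) and the last sentence of the proof of (i) show that no envelope interval inside $(p,q)$ has a positive value in that set.
\end{proof}

\section{Convergence of percolated triangulations}\label{sec:conv}
For $t\in[0,1]$ write $t_n=\lfloor tN\rfloor$, and put $Z^n_t=n^{-1/2}Z_{t_n}$. By Corollary~\ref{cor:donsker} below, we can couple the maps $M_n$ with $(\bm h,\etab)$ so that $Z^n\to\Zb$ uniformly, almost surely. Define
\[
\phi_n(v)=\etab(k(v)/N).
\]
Extend $\phi_n$ affinely to each triangle, so that it is a continuous map on the surface $M_n$. Branches and cycles are drawn through the midpoints of the edges they cross, taking time $n^{-3/4}$ per edge. Curves \emph{converge as parametrized curves} if their durations converge and the curves, stopped at their endpoints, converge uniformly.

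\begin{theorem}\label{thm:main}
In this coupling, the following hold in probability.
\begin{compactenum}[(i)]
\item $n^{-1}\sum_v\delta_{\phi_n(v)}\to\mub$ weakly.
\item For each $m$, the image of the cycle with the $m$th largest area converges as a parametrized curve to the loop with the $m$th largest area. Its area divided by $n$ converges to the area of that loop.
\item Let $j^1_n/N,\dots,j^m_n/N$ converge to random times $u^1,\dots,u^m$, none of which is the right end of an envelope interval. Then the images of the branches to the edges $e_{j^1_n},\dots,e_{j^m_n}$ converge as parametrized curves to $\widehat\etab^{u^1},\dots,\widehat\etab^{u^m}$. The times at which any two of them separate also converge.
\item $\max_k\sup_{x\in e_k}|\phi_n(x)-\etab(k/N)|\to0$.
\item For each $\eps>0$, the measure $\nu_n^\eps=n^{-1/4}\sum_{v\ \eps n\text{-pivotal}}\delta_{\phi_n(v)}$ converges weakly to $\nub^\eps$, which is finite.
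\end{compactenum}
\end{theorem}
Envelope intervals are countable, and a fixed time is almost surely not an end of one. So (iii) covers fixed times as well as uniformly sampled inner or outer edges. Theorem~\ref{thm:intro} follows.

\section{Proof of the scaling limit}\label{sec:proofs}
The probabilistic part of the proof is in Sections~\ref{sec:walk} and~\ref{sec:local}. The rest is carried out for a fixed realization.

\subsection{Random walk estimates}\label{sec:walk}
Let $\P$ be the \emph{free} law, under which the letters $(w_k)_{k\in\mathbb Z}$ are independent and uniform. The notation $d(k)$, $\preceq$, $A$, $\Lambda^X$ makes sense for any word. By Proposition~\ref{prop:bij}, the law $\P_n$ of the word of $M_n$ is $\P$ conditioned on the event $\mathcal E$ that $w_0\cdots w_{N-1}$ is prime of type $(1,h+1)$. The enumeration of loopless triangulations \cite[Theorem~2.1]{AS} gives
\[
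\P(\mathcal E)=\frac{2^n}{3^{N}}\cdot\frac{2^{n+1}(2h+1)!\,(3n+2h)!}{h!^2\,n!\,(2n+2h+2)!}
=\frac{2(2h+1)\binom{2h}{h}4^{-h}\ \P\big(\mathrm{Bin}(N-1,\tfrac13)=n\big)}{3(2n+2h+1)(2n+2h+2)} .
\]
Call this $g(n,h)$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
g(n,h)\sim C\,h^{1/2}N^{-5/2}e^{-h^2/N},\qquad g(n,h)\le C\,(h+1)^{1/2}N^{-5/2}e^{-h^2/(CN)} .
\end{equation}
The first relation is uniform for $h/\sqrt N$ in compact subsets of $(0,\infty)$, and the second holds for all $n,h$. The positive constant $C$ may change from one occurrence to the next.

Under $\P$, the ancestors of a time cut the word before it into \emph{blocks}. Let $\rho_m$ be the probability that $m$ is a cut time from $0$, with $\rho_0=1$.

\begin{lemma}\label{lem:blocks}
The blocks are i.i.d., and the length of a block exceeds $m$ with probability $\rho_m\sim Cm^{-3/4}$. For the random walk whose steps are the $X$-displacements of the blocks, the first strict descending ladder height exceeds $m$ with probability $\sim Cm^{-1/2}$.
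\end{lemma}
\begin{proof}
The intervals $[k,d(k))$ are nested or disjoint. So, reading backwards from any time, its ancestors form a renewal process. The time $m$ is a cut time from $0$ exactly when it has no ancestor in $[0,m)$, as one sees by iterating $d$ from $0$. This identifies $\rho_m$, and shows that blocks are finite since $\rho_m\to0$.

By the proof of Proposition~\ref{prop:bij}, a block is $a$, $b$, $aW$ with $W$ prime of type $(1,h+1)$, or $bW$ with $W$ prime of type $(h+1,1)$. For given $n$ and $h$, each of the last two forms has probability $g(n,h)/3$. Summing \eqref{eq:stirling} at fixed $N$ shows that the length is $m$ with probability $\sim Cm^{-7/4}$. Summing at fixed $h$ shows that the $X$-displacement $\xi\le1$ satisfies $\P(\xi=-m)\sim Cm^{-5/2}$.

Since $m$ blocks have $O(m^{4/3})$ letters in probability, their total displacement is $O(m^{2/3})$, so $\E\xi=0$. For a centered walk with steps at most $1$, duality shows that the expected number of visits to $x\ge0$ before going below $0$ does not depend on $x$ \cite[Chapter~XII]{Fel}. So the ladder height equals $m$ with probability proportional to $\P(\xi\le-m)\sim Cm^{-3/2}$.
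\end{proof}

\begin{lemma}\label{lem:compare}
If $0<i<j<N$ and the event $E$ depends only on $w_i\cdots w_{j-1}$, then
\[
\P_n(E)\le C\Big(\frac Ni\Big)^{1/2}\Big(\frac N{N-j}\Big)^{7/4}\P(E).
\]
\end{lemma}
\begin{proof}
Split the last $N-j$ letters into two halves. On $\mathcal E$, we have $L\ge L_0$ on $[0,i]$, which has probability at most $Ci^{-1/2}$. The second half ends at a cut time, which has probability at most $C(N-j)^{-3/4}$. These two events and $E$ are independent. Given all other letters, the first half has a prescribed sum, which has probability at most $C(N-j)^{-1}$. Finally $\P(\mathcal E)\ge N^{-9/4}/C$ by \eqref{eq:stirling}.
\end{proof}

The next estimate is the key to the proof.

\begin{prop}\label{prop:holder}
Let $(Y(i,j),\alpha)$ be one of
\[
\big(|Z_j-Z_i|,\tfrac12\big),\qquad \big(\#A(i,j),\tfrac34\big),\qquad \big(\#\Lambda^X(i,j),\tfrac14\big).
\]
Under $\P_n$, and also under $\P$, there is a tight sequence of random variables $\Xi_n$ such that
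\begin{equation}\label{eq:holder}
Y(i,j)\le\Xi_n\,N^{\alpha}\Big(\frac{j-i}N\Big)^{\alpha/2}\qquad\text{for all }0\le i<j\le N.
\end{equation}
\end{prop}
\begin{proof}
We first show that $\E\,Y(0,m)^p\le C_p\,m^{\alpha p}$ under $\P$, for all integers $p\ge1$. This is classical for the first choice of $Y$. Let $f_m$ be the probability that $0\preceq m$. Let $\sigma_m\le C(m+1)^{-1/2}$ be the probability that $X_m<X_i$ for all $i\in[0,m)$, and let $u_m$ be the probability that both events occur. Decomposing at the last cut time from $0$, with $0$ counted as one, gives the convolution identities
\[
1=\rho*f,\qquad \sigma=\rho*u .
\]
Since $\sum_{k\le m}\rho_k\ge m^{1/4}/C$, they imply $\sum_{k\le m}f_k\le Cm^{3/4}$ and $\sum_{k\le m}u_k\le Cm^{1/4}$. They also give $\sigma*f=u*1$. If $k_1<\dots<k_p$ all lie in $A(0,m)$, or all in $\Lambda^X(0,m)$, each of the subwords they delimit satisfies a condition of one of the three kinds above. By independence,
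\[
\E\binom{\#A(0,m)}p\le\Big(\sum_{k\le m}f_k\Big)^p,\qquad
\E\binom{\#\Lambda^X(0,m)}p\le\big(\sigma*u^{*(p-1)}*f\big)_m\le\Big(\sum_{k\le m}u_k\Big)^p .
\]
The moment bounds follow.

Now consider a dyadic interval $[i,i+m]\subset[0,N]$ at distance at least $m$ from both $0$ and $N$. By Lemma~\ref{lem:compare} and Markov's inequality, under either law, $Y(i,i+m)$ exceeds $K(Nm)^{\alpha/2}$ with probability at most $C_pK^{-p}(m/N)^{\alpha p/2-9/4}$. There are at most $N/m$ such intervals of length $m$. For large $p$, the sum of these probabilities over all lengths is $O(K^{-p})$.

Finally, cover any interval $[i,j]$ by the maximal dyadic subintervals whose distance to $\{i,j\}$ is at least their length, together with its two extreme unit intervals. There are boundedly many of each length. Since $Y$ is subadditive by \eqref{eq:sub}, summing a geometric series gives \eqref{eq:holder}.
\end{proof}

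\begin{cor}\label{cor:donsker}
Under $\P_n$, the process $Z^n$ converges in law to $\Zb$.
\end{cor}
\begin{proof}
The sequence is tight by \eqref{eq:holder}. By Lemma~\ref{lem:compare}, no coordinate of a subsequential limit has a local minimum at a fixed time in $(0,1)$. So the limit is in the open quadrant at such a time. Given $Z$ outside $(s_n,t_n)$, the letters in between are a uniform rearrangement of a fixed multiset, conditioned on the walk staying positive. By the invariance principle for sampling without replacement \cite[Theorem~24.1]{Bil}, the limit is a conditioned Brownian bridge on $[s,t]$, given its values outside. Let $s\to0$ and $t\to1$, and use (M1).
\end{proof}

\subsection{Local times for fixed targets}\label{sec:local}
Let $A_n(j)=\{k/N:k\preceq j\}$, and let $\lambda_n^j$ give mass $n^{-3/4}$ to each of its points. Let $\pi^X_n(i,j)$ give mass $n^{-1/4}$ to each point of $N^{-1}\Lambda^X(i,j)$. Sets converge in the Hausdorff distance.

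\begin{prop}\label{prop:fixed}
In the coupling of Section~\ref{sec:conv}, for rationals $0<p<q<1$, in probability,
\[
A_n(q_n)\to\Ab(q),\qquad \lambda_n^{q_n}\to\lab^q,\qquad \pi_n^X(p_n,q_n)\to\pib^X|_{\Lab^X(p,q)} .
\]
\end{prop}
\begin{proof}
We use the stable functional limit theorem in the following form. If the steps of a renewal set have tail $\sim Cm^{-\alpha}$ with $\alpha\in(0,1)$, then the rescaled set and its counting measure converge jointly in law to an $\alpha$-stable regenerative set and a multiple of its local time.

First consider free walks, coupled to converge to the free process. By Lemma~\ref{lem:blocks}, the pair $(A_n(q_n),\lambda_n^{q_n})$ converges in law. Let $\Ab'$ be the limiting set in a subsequential limit taken jointly with $\Zb$. Each gap of $\Ab'$ is a limit of blocks, hence a cone interval by Lemma~\ref{lem:strict}, and it ends before $q$. So $\Ab'\supset\Ab(q)$. The two sets have the same law by (M3), so they are equal. As the limits are functions of $\Zb$, the first two convergences hold in probability.

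Next fix a rational $x>0$, and let $i_n$ be the ancestor of $q_n$ lying $\lfloor xn^{3/4}\rfloor$ generations back. Then $i_n/N\to s_x$. The blocks between $i_n$ and $q_n$ are i.i.d., and by \eqref{eq:gap} the elements of $\Lambda^X(i_n,q_n)$ are the strict descending ladder times of their walk. The set of ladder heights is
\[
\{X_{i_n}-\min\nolimits_{[i_n,k]}X:\ i_n\preceq k\preceq q_n\}.
\]
After division by $\sqrt n$ it converges to its continuum analog, because $Z^n$ and $A_n(q_n)$ converge. It is also an initial segment of a renewal set with $\alpha=\frac12$. Local time is a local function of the set, so its counting measure, multiplied by $n^{-1/4}$, converges to the local time of that limit. This says that $\pi_n^X(i_n,q_n)\to\pib^X|_{\Lab^X(s_x,q)}$.

Suppose $s_x>p$. The elements of $\Lambda^X(p_n,q_n)$ after $i_n$ are the elements of $\Lambda^X(i_n,q_n)$ at which $X<\min_{[p_n,i_n]}X$, so their counting measure converges as well. The other elements lie between $i_n$ and the first ancestor of $q_n$ after $p_n$. By \eqref{eq:holder}, their mass becomes negligible as $s_x$ decreases to $\min(\Ab(q)\cap[p,q])$. This proves the third convergence.

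We now pass to $\P_n$. Restricted to $[p,q]$, the three objects depend only on the letters in $[p_n,q_n)$. By Lemma~\ref{lem:compare}, their joint law with the increments of $Z^n$ on $[p,q]$ is bounded by a constant times the free law. So it is tight, and each subsequential limit is bounded by a constant times the free limit. In particular the limiting objects are the same functions of the increments of $\Zb$, and the convergence holds in probability. For the first two objects, let $p\to0$ and use \eqref{eq:holder}.
\end{proof}

Every sequence of integers has a subsequence along which Proposition~\ref{prop:fixed} holds almost surely, for all rational $p<q$. Since $\Xi_n$ is tight, it is enough to prove the conclusions of Theorem~\ref{thm:main} along those $n$ of the subsequence with $\Xi_n\le K$, for each fixed $K$. \emph{From now on we fix a realization and such a sequence.} We pass to further subsequences freely. A sequence of subsets of $M_n$ \emph{shrinks} if the diameters of their images tend to $0$.

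\subsection{The embedding and enclosed areas}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iv)]
The number of letters $c$ before time $k$ is $\frac13(k-L_k-R_k+L_0+R_0)=\frac k3+o(n)$. By Lemma~\ref{lem:vertex}(i), the times $k(v)/N$ equidistribute. This gives (i).

For (iv), let $v$ be an endpoint of $e_k$, both depending on $n$, and take $k_0,\dots,k_p$ from Lemma~\ref{lem:vertex}(ii). Assume that $\{k_0,\dots,k_p\}/N$ converges to a set $F$ with minimum $t_0$. For each $t\in F$ we have $\Zb\ge\Zb_t$ on $[t_0,t]$. So $\Zb$ is monotone on $F$, and $F$ contains no interval. Each gap of $F$ is a chord, and by Lemma~\ref{lem:strict} it must start at $t_0$. Hence $F$ is a single point or the pair of ends of a chord. So the limits of $k/N$ and $k(v)/N$ are joined by at most two chords, and have the same image under $\etab$.
\end{proof}

The outer vertex at height $m$ of the initial right stack is on top when $R$ first hits $m$. By (iv) and (M2), the image of $\partial M_n$ therefore converges to $\partial\D$, traced once.

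\begin{lemma}\label{lem:area}
Let $\gamma_n$ be Jordan curves in $M_n$ whose images converge uniformly, for some parametrizations, to a closed curve $\gab$ with $\mub(\gab)=0$.
\begin{compactenum}[(i)]
\item For almost every $t$ and all large $n$, the edges $e_k$ with $k/N$ in a fixed neighborhood of $t$ are all inside $\gamma_n$ if $\gab$ winds around $\etab(t)$, and all outside otherwise. The nonzero winding numbers are all $1$ or all $-1$.
\item The number of vertices inside $\gamma_n$, divided by $n$, tends to $\area(\gab)$.
\item If $\gamma_n$ shrinks, then so does its inside.
\end{compactenum}
\end{lemma}
\begin{proof}
Suppose $z=\etab(t)\notin\gab$, and take a closed interval $J$ around $t$ with $\etab(J)\cap\gab=\emptyset$. Let $U_n$ be the union of the triangles having a side $e_k$ with $k/N\in J$. It is connected, because $e_k$ and $e_{k+1}$ always share a vertex. By (iv), it avoids $\gamma_n$ for large $n$. So it lies on one side of $\gamma_n$.

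For almost every $t$ we also have $z\notin\partial\D$ and $\etab^{-1}(z)=\{t\}$, so that $\phi_n^{-1}(z)\subset U_n$ for large $n$. If $U_n$ is outside $\gamma_n$, then $\gamma_n$ can be contracted without meeting $\phi_n^{-1}(z)$, and its image has winding number $0$ around $z$. If $U_n$ is inside, then $\gamma_n$ can be deformed to $\partial M_n$ without meeting $\phi_n^{-1}(z)$. The winding number is then $\pm1$, according to the orientation of $\gamma_n$. Winding numbers pass to uniform limits, which proves (i).

Part (ii) follows, since the times $k(v)/N$ equidistribute. In (iii), $\gab$ is a point. Every interval $J$ as above contains times to which (i) applies, so $U_n$ is outside $\gamma_n$.
\end{proof}

\subsection{Branches and percolation cycles}
\begin{lemma}\label{lem:branch}
\begin{compactenum}[(i)]
\item Each cone interval other than $[0,1]$ is a limit of rescaled time intervals of bubbles.
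\item Let $j_n/N\to u$ and $A_n(j_n)\to F$. Then either $F=\Ab(u)$, or an envelope interval $I$ ends at $u$ and $F$ is $\Ab(u)$ minus the interior of $I$.
\item If $F=\Ab(u)$, then $\lambda_n^{j_n}\to\lab^u$, and the image of the branch to $e_{j_n}$ converges to $\widehat\etab^u$ as a parametrized curve.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) This holds for the gaps of $\Ab(q)$, $q$ rational, by Proposition~\ref{prop:fixed}. A cone interval $[s,t]$ lies in a gap of $\Ab(q)$ for each $q>t$. As $q\downarrow t$, these gaps decrease to a cone interval ending at $t$, by Lemma~\ref{lem:strict}. That interval is $[s,t]$.

(ii) By (i), $F$ avoids the interior of each cone interval which ends before $u$. So $F\subset\Ab(u)$. Conversely, each gap of $F$ is a limit of bubbles, hence a cone interval. At most one of these ends at $u$, and the others are already removed in $\Ab(u)$.

(iii) Take $t\in\Ab(u)$, a rational $q\in(t,u)$, and $k_n\preceq j_n$ with $k_n/N\to t$. The times $j_n$ and $q_n$ have the same ancestors up to $k_n$. So the measures converge on $[0,t]$ by Proposition~\ref{prop:fixed}. Let $t$ increase to $t^*=\sup(\Ab(u)\setminus\{u\})$. The remaining ancestors accumulate only on $[t,t^*]\cup\{u\}$, and \eqref{eq:holder} makes their mass negligible. It also bounds the total mass. Finally, whenever $k_n\preceq j_n$ and $k_n/N\to t$, the rescaled depth of $k_n$ tends to $\lab^u[0,t]$ and the image of $e_{k_n}$ tends to $\etab(t)$. This is the convergence of the curves.
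\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The branches converge by Lemma~\ref{lem:branch}. For $j\le j'$, the common ancestors of $j$ and $j'$ are the ancestors of $j'$ up to time $j$. So the two branches separate at time $\lambda_n^{j'}[0,j/N]+o(1)$. This tends to $\lab^{u'}[0,u]$, where $u,u'$ are the limits of $j/N,j'/N$.
\end{proof}

Say that a sequence of cycles \emph{follows} the envelope interval $I$ if their rescaled spans $(i,j]$ converge to $I$ and $A_n(j)\to\Ab(\max I)$. By Lemma~\ref{lem:branch}(iii), their images then converge to $\gab_I$ as parametrized curves.

\begin{lemma}\label{lem:loops}
\begin{compactenum}[(i)]
\item The percolation path shrinks. Any sequence of cycles has a subsequence which shrinks or follows an envelope interval.
\item Let $k_n/N\to t$, and suppose that $\Zb_t>\Zb_{t'}$ for every limit point $t'$ of $d(k_n)/N$. Then $t$ is an interior time of $T(I)$ for an envelope interval $I$. For large $n$ the edge $e_{k_n}$ is crossed by a cycle, and these cycles follow $I$.
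\item Each envelope interval is followed by a sequence of cycles, which is unique for large $n$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) Since $\Ab(1)=\{0,1\}$, the path shrinks by Lemma~\ref{lem:branch}(ii). For cycles, let $(i,j,d(i))/N\to(s,u,u')$. Then $\Zb\ge\Zb_{u'}$ on $[s,u']$, and $\Xb_s=\Xb_u=\Xb_{u'}$ by \eqref{eq:span}. If $s=u$, the cycles shrink. Otherwise Lemma~\ref{lem:strict} forces $u=u'$, and $[s,u]$ is a cone interval. If the limit of $A_n(j)$ avoids $(s,u)$, the cycles shrink because $\etab(s)=\etab(u)$. If not, they follow $[s,u]$ by Lemma~\ref{lem:branch}(ii).

(ii) Assume $d(k_n)/N\to t'$. By Lemma~\ref{lem:strict}, a cone interval $I$ ends at $t'$, and $t$ is interior to it. By Lemma~\ref{lem:branch}(ii), applied to $d(k_n)-1$, we have $t\in\Ab(t')$. So $I$ is the unique envelope interval for which $t$ is an interior time of $T(I)$. The edge $e_{k_n}$ is bicolor by Lemma~\ref{lem:cycle}(i), and it is not on the percolation path since $0<t<1$. In the notation of (i), its cycle satisfies $s\le t\le u\le t'\le u'$. The case $s=u$ would give $\Xb_t=\Xb_{u'}\le\Xb_{t'}$. So $[s,u]=I$, and the limit of $A_n(j)$ contains the interior time $t$.

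(iii) Let $t$ be an interior time of $T(I)$, where $I=[s,u]$. Choose a rational $q\in(t,u)$ with $\Zb_t>\Zb$ on $[q,u]$, and choose $k_n\preceq q_n$ with $k_n/N\to t$. Then $d(k_n)>q_n$. Also $k_n$ lies in a bubble converging to $I$, by Lemma~\ref{lem:branch}(i). So the limit points of $d(k_n)/N$ lie in $[q,u]$, and (ii) applies. Uniqueness follows from Lemma~\ref{lem:cycle}(iii), applied to edges with times close to $tN$.
\end{proof}

In particular, for each $\delta>0$ and large $n$, every cycle whose image has diameter at least $\delta$ is the one following one of finitely many envelope intervals.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:area}, the cycle following $I$ has area $n\area(\gab_I)+o(n)$, and shrinking cycles have area $o(n)$. It remains to check that the loops have distinct areas, so that the two rankings agree.

A cycle with span $(i,j]$ lies in $D_i$, so the edges with times not in $[i,d(i))$ are outside it. The left bubbles which it skips are on its left, and the right bubbles on its right. In the limit these are the gaps of $T(I)$ which are $R$-chords and $L$-chords, respectively. By Lemma~\ref{lem:area}(i),
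\begin{equation}\label{eq:area}
\area(\gab_I)\in\{G^L(T(I)),\,G^R(T(I))\}.
\end{equation}
Now apply Lemma~\ref{lem:ties}(ii).
\end{proof}

\subsection{Pivotal points}
The \emph{star} of a vertex $v$ is the union of $v$ and of the open edges and triangles at $v$. Take the interfaces which meet the star and remove the star from them. We call the remaining pieces the \emph{arcs} of $v$. Flipping $v$ changes the interfaces only in the star. So each cycle of $\Gamma\triangle\Gamma_v$ consists of arcs and of pieces inside the star, and each arc lies on at most two of these cycles. Stars shrink uniformly, by Theorem~\ref{thm:main}(iv).

The \emph{ladder times of level $g$} are the elements of the sets $\Lambda^X(p_n,q_n)$, where $X\in\{L,R\}$ and $p<q$ are consecutive points of $2^{-g}\mathbb Z\cap(0,1)$.

\begin{lemma}\label{lem:cover}
There is $C$, not depending on $g$, such that for large $n$ at most $C2^{-g/8}n^{1/4}$ of the $\eps n$-pivotal vertices are not represented by a ladder time of level $g$.
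\end{lemma}
\begin{proof}
By Lemma~\ref{lem:area}(ii), there is $\delta>0$ such that for large $n$, every Jordan curve surrounding $\eps n$ vertices has an image of diameter at least $5\delta$. Let $v$ be $\eps n$-pivotal. Three cycles of $\Gamma\triangle\Gamma_v$ then contain an arc whose image leaves the ball of radius $2\delta$ around $\phi_n(v)$. So $v$ has at least two such arcs. They lie on \emph{big} cycles of $\Gamma$, meaning cycles whose image has diameter at least $\delta$. The number of big cycles is bounded, and we discard the vertices of their base triangles.

We claim that there is a bounded set of \emph{marked} times such that every remaining $v$ satisfies the hypothesis of Lemma~\ref{lem:ladder}(ii), for a big cycle and a marked time $m$.

Suppose first that the two arcs lie on the same cycle. One of them avoids the base triangle, so it is traced between two edges $e_k,e_{k'}$ at $v$ which the cycle crosses. By the uniform continuity of $\etab$, we have $k'-k\ge\delta'N$ for some fixed $\delta'>0$. It suffices to mark a grid of mesh $\delta'N/2$. Suppose next that the arcs lie on two cycles, which cross edges $e_k$ and $e_{k'}$ at $v$ with $k<k'$. In the notation of Lemma~\ref{lem:cycle}(iii), take $m=i'+1$ if $k\le i'$, and $m=j$ otherwise. It suffices to mark the first and last times of each big cycle. This proves the claim.

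So, up to boundedly many vertices, the $\eps n$-pivotal vertices are represented in boundedly many sets $\Lambda^X(m,j)$. Split each of these at the points of level $g$, using \eqref{eq:sub}. Only the first and last pieces can fail to consist of ladder times of level $g$, and \eqref{eq:holder} bounds their sizes.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $k_n\in\Lambda^X(p_n,q_n)$ represent $v_n$, and suppose that $k_n/N$ converges to a time $t$ which is typical for $X$. Then the third largest area in $\Gamma\triangle\Gamma_{v_n}$, divided by $n$, tends to $\sig(\etab(t))$; a missing area counts as $0$. The limit is $0$ in case (a) of Lemma~\ref{lem:typical}. In case (b) it is one of the integer combinations of Lemma~\ref{lem:ties}(i).
\end{lemma}
\begin{proof}
Let $z=\etab(t)$. By Lemma~\ref{lem:loops}, the interfaces which meet the star of $v_n$ and do not shrink follow distinct envelope intervals. They meet the star only at times tending to $\etab^{-1}(z)$. Each of these limiting times lies in at most one $T(I)$, and is then an interior time. So at most $\#\etab^{-1}(z)$ arcs fail to shrink. In case (a), at most two cycles of $\Gamma\triangle\Gamma_{v_n}$ fail to shrink, and $z$ is visited at most once. Both sides are then $0$.

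\emph{Two long arcs.} Consider case (b). The vertex $v_n$ is inner for large $n$, as $z\notin\partial\D$. Let $k_n^-$ be the time just after its entry on top of stack $X$ at time $k_n$ was pushed. Then $k_n^-\le p_n$, and $X\ge X_{k_n^-}=X_{k_n}$ on $[k_n^-,k_n]$. So $k_n^-/N\to t_-$ and $k_n^-\preceq k_n\preceq q_n$. Every limit point of $d(k_n^-)/N$ or $d(k_n)/N$ is thus at least $q>t$. By typicality, Lemma~\ref{lem:loops}(ii) applies to both $k_n^-$ and $k_n$.

Hence the loops visit $z$ twice, at times $t_-$ and $t$, and both corresponding discrete passages cross an edge at $v_n$. Exactly two arcs therefore fail to shrink. We call them \emph{long}, and the others \emph{short}. Their images converge to the curves $\alpha$ and $\beta$ of Section~\ref{sec:piv}.

\emph{The flip reconnects them.} The four ends of the long arcs cut the boundary of the star into four sectors. Join the two ends of a short arc to $v_n$ inside the star. The resulting Jordan curve shrinks, so by Lemma~\ref{lem:area}(iii) both long arcs are outside it. Thus the two ends of a short arc lie in the same sector.

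Inside the star, the interfaces join consecutive ends of arcs, by running along each maximal sequence of neighbors whose color is opposite to that of $v_n$. Follow an interface from an end of a long arc into the star. It turns into the adjacent sector on the side of the color opposite to $v_n$. It then stays in this sector until it reaches the long arc at the other end of the sector. Flipping $v_n$ changes the side. So, numbering the four ends cyclically, they are paired as $(12)(34)$ for one color and as $(23)(41)$ for the other. The long arcs are disjoint, so they also realize one of these two pairings. They therefore lie on two cycles for one color of $v_n$, and on a single cycle for the other.

So three cycles of $\Gamma\triangle\Gamma_{v_n}$ have images converging to $\alpha$, $\beta$ and $\alpha\beta$, and all the others shrink. Lemma~\ref{lem:area}(ii) gives the convergence of the areas.

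\emph{The form of the limit.} If $\alpha$ and $\beta$ are two loops, then $\area(\alpha\beta)=|\area(\alpha)\pm\area(\beta)|$ because winding numbers add, and we use \eqref{eq:area}. Suppose instead that $\alpha\beta=\gab_I$. None of the three curves winds around a point outside $\etab(I)$, since the cycle following $I$ lies in the simply connected disk $D_i$. Sort the gaps of $T(I)$ into four classes, according to their coordinate and to whether they lie in $[t_-,t]$. The bubbles of one class are attached to the same side of the same long arc, so they lie on the same side of each of the three cycles. By Lemma~\ref{lem:area}(i), each of the three areas is the total length of some of these classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
Fix $g$ and a continuous function $f$ on $\overline\D$. By Proposition~\ref{prop:fixed}, the rescaled counting measure of the ladder times of level $g$ converges to
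\[
\pib_g=\sum_{X,\,(p,q)}\pib^X|_{\Lab^X(p,q)},
\]
and $\pib_g$ increases to $\pib$ as $g\to\infty$. Give a ladder time which represents $v$ the weight $f(\phi_n(v))\mathbf 1\{v\text{ is }\eps n\text{-pivotal}\}$, divided by the number of representations of $v$ at level $g$.

Let ladder times $k_n$ for $X$ satisfy $k_n/N\to t$, with $t$ typical. In case (b), the vertex has a single representation for large $n$. Indeed, another one would converge to a preimage of $\etab(t)$ at which its coordinate is minimal on an interval to the left. By typicality, this time is $t$ and this coordinate is $X$, and Lemma~\ref{lem:ladder}(i) applies. By Lemmas~\ref{lem:flip} and~\ref{lem:ties}(i), for $\pib_g$-almost every $t$ we have $\sig(\etab(t))\ne\eps$, and the weights converge to $f(\etab(t))\mathbf 1\{\sig(\etab(t))\ge\eps\}$ along every such sequence $k_n$.

The weights are bounded, so the extended continuous mapping theorem applies. Together with Lemma~\ref{lem:cover}, it gives
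\[
\limsup_{n\to\infty}\Big|\nu_n^\eps(f)-\int f(\etab(t))\,\mathbf 1\{\sig(\etab(t))\ge\eps\}\,\pib_g(dt)\Big|\le C2^{-g/8}\|f\|_\infty .
\]
Taking $f=1$ shows that the integrals are bounded in $g$, so $\nub^\eps$ is finite. Letting $g\to\infty$ proves (v), and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{DPW25}
\bibitem[AG21]{AG} M.~Ang and E.~Gwynne. Liouville quantum gravity surfaces with boundary as matings of trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021. arXiv:1903.09120.
\bibitem[Ang03]{Ang} O.~Angel. Growth and percolation on the uniform infinite planar triangulation. \emph{Geom. Funct. Anal.} 13:935--974, 2003.
\bibitem[AS03]{AS} O.~Angel and O.~Schramm. Uniform infinite planar triangulations. \emph{Comm. Math. Phys.} 241:191--213, 2003.
\bibitem[Ber96]{Bert} J.~Bertoin. \emph{L\'evy processes}. Cambridge University Press, 1996.
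\bibitem[Ber07]{Ber} O.~Bernardi. Bijective counting of Kreweras walks and loopless triangulations. \emph{J. Combin. Theory Ser. A} 114:931--956, 2007.
\bibitem[BHS23]{BHS} O.~Bernardi, N.~Holden and X.~Sun. Percolation on triangulations: a bijective path to Liouville quantum gravity. \emph{Mem. Amer. Math. Soc.} 289, 2023. arXiv:1807.01684.
\bibitem[Bil68]{Bil} P.~Billingsley. \emph{Convergence of probability measures}. Wiley, 1968.
\bibitem[CN06]{CN} F.~Camia and C.~M. Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268:1--38, 2006.
\bibitem[DL02]{DL} T.~Duquesne and J.-F. Le~Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281, 2002.
\bibitem[DMS21]{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021. arXiv:1409.7055.
\bibitem[DPW25]{DPW} W.~Da~Silva, E.~Powell and A.~Watson. Growth-fragmentations, Brownian cone excursions and $\SLE_6$ explorations of a quantum disc. arXiv:2501.03010, 2025.
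\bibitem[DW15]{DW} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43:992--1044, 2015.
\bibitem[Fel71]{Fel} W.~Feller. \emph{An introduction to probability theory and its applications}, Vol.~II, second edition. Wiley, 1971.
\bibitem[GHS21]{GHS} E.~Gwynne, N.~Holden and X.~Sun. Joint scaling limit of site percolation on random triangulations in the metric and peanosphere sense. \emph{Electron. J. Probab.} 26, 2021. arXiv:1905.06757.
\bibitem[GKK26]{GKK} R.~Gross, E.~Kammerer and F.~R. Klausen. From Kreweras walks to branching perimeter processes of percolated triangulations. arXiv:2607.28566, 2026.
\bibitem[GMS19]{GMS} E.~Gwynne, C.~Mao and X.~Sun. Scaling limits for the critical Fortuin--Kasteleyn model on a random planar map I: cone times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55:1--60, 2019.
\bibitem[HS23]{HS} N.~Holden and X.~Sun. Convergence of uniform triangulations under the Cardy embedding. \emph{Acta Math.} 230, 2023. arXiv:1905.13207.
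\bibitem[LSW17]{LSW} Y.~Li, X.~Sun and S.~S. Watson. Schnyder woods, $\SLE_{16}$, and Liouville quantum gravity. arXiv:1705.03573, 2017.
\bibitem[MS19]{MS} J.~Miller and S.~Sheffield. Liouville quantum gravity spheres as matings of finite-diameter trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55:1712--1750, 2019.
\bibitem[She09]{SheC} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147:79--129, 2009.
\bibitem[She16]{SheB} S.~Sheffield. Quantum gravity and inventory accumulation. \emph{Ann. Probab.} 44:3804--3848, 2016.
\end{thebibliography}
\end{document}
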